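\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{Finding Simple Closed Quasigeodesics in Pseudo-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a convex polyhedron, a curve is a quasigeodesic when none of its points has an angle of more than $\pi$ on either side. Chartier and de Mesmay extended this notion to arbitrary polyhedral spheres, proved that a weakly simple closed quasigeodesic always exists, and showed how to find one in exponential time. We strengthen both results. First, we prove that the quasigeodesic can be chosen to visit at most one vertex of positive curvature, and to be simple when the sphere is convex. This settles a conjecture of O'Rourke and V\^ilcu: every convex polyhedron has a simple closed geodesic, or a simple closed quasigeodesic through exactly one vertex. Second, we compute such a curve in time polynomial in the ratio of the total edge length to the smallest altitude, and in the inverse of the smallest positive curvature. Both results come from a discrete min-max argument on isotopy classes of curves.
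\end{abstract}

\section{Introduction}

Birkhoff~\cite{birkhoff} proved by a min-max argument that every Riemannian $2$-sphere carries a closed geodesic, and the theorem of Lyusternik and Schnirelmann~\cite{ls,grayson} provides three simple ones. Most convex polyhedra have no simple closed geodesic. The natural substitute is a \emph{quasigeodesic}, which may go through a vertex as long as it leaves an angle at most $\pi$ on each side. Pogorelov~\cite{pogorelov} showed that every convex polyhedron has three simple closed quasigeodesics, if a segment travelled back and forth is accepted as simple. His proof gives no way to find them, and O'Rourke and Wyman asked in 1990 for a polynomial-time algorithm, see~\cite[Open Problem~24.24]{do}.

Two algorithms with guarantees are known. That of Demaine, Hesterberg and Ku~\cite{dhk} applies to convex polyhedra. It is pseudo-polynomial, in the sense that its running time is polynomial in the number of vertices, in an aspect ratio and in the inverse of the smallest curvature, but its output may cross itself. That of Chartier and de Mesmay~\cite{cdm} applies to all polyhedral spheres and returns a weakly simple curve, but it is an exhaustive search. If the sphere has $n$ vertices, maximum degree $d$, total edge length $M$ and smallest altitude $h$, it takes time $n^{O(dM/h)}$.

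Little is known either about the vertices that these curves visit. O'Rourke and V\^ilcu conjectured that every convex polyhedron has a simple closed geodesic or a simple closed quasigeodesic through exactly one vertex. They proved this for doubly covered polygons~\cite[Chapter~17]{reshaping} and for tetrahedra~\cite{tetra}. In 2025, the general case was described as out of reach~\cite{cube}.

\subparagraph*{Our results.} We work in the setting of~\cite{cdm}, recalled in Section~\ref{S:prelim}, and improve both of its theorems. We call a vertex \emph{convex} if its curvature is strictly positive.

\begin{theorem}[Existence]\label{thm:existence}
Every polyhedral sphere of edge-sum $M$ has a weakly simple closed quasigeodesic of length at most $M$ that either avoids the convex vertices, or visits exactly one of them, exactly once. If no vertex has negative curvature, this quasigeodesic is simple.
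\end{theorem}

Here simple means injective, with no exception for doubled segments. The conjecture follows at once.

\begin{corollary}
Every convex polyhedron has a simple closed geodesic, or a simple closed quasigeodesic through exactly one vertex.
\end{corollary}

Chartier and de Mesmay obtain their quasigeodesic as a limit, by running the disk flow of Hass and Scott~\cite{hs94} on a continuous sweep-out. Our proof is finite, and uses neither their theorem nor Pogorelov's. We puncture the sphere at its convex vertices, so that each isotopy class of curves can be pulled taut. A taut curve that rests against a puncture gets shorter when we slide it across. By repeated slides, a class either reaches a closed geodesic or collapses, and we color it according to the side on which it collapses. We then maintain a loop through a single puncture whose two push-offs have different colors. If this loop is not yet the desired curve, it is one side of a square of classes, and by parity another side of the square is a shorter loop with the same property.

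Several ingredients have precedents. That a min-max curve cannot be unstable in two independent ways is a classical principle, used on smooth convex surfaces by Calabi and Cao~\cite{calabi}, and our parity argument is in the spirit of Sperner's lemma and of discrete Morse theory~\cite{forman}. Curves are shortened by moving them across vertices in~\cite{avvakumov,sharp}, and are pulled taut in a universal cover in~\cite{hershberger}. The smallest curvature is already the key parameter in~\cite{dhk}. Our contribution is the coloring, the search that it guides, and the bound on the length of this search, which gives our second result.

\begin{theorem}[Algorithm]\label{thm:algorithm}
Let $S$ be a polyhedral sphere with $n$ vertices, edge-sum $M$ and smallest altitude $h$, and let $\kappa$ be the smallest curvature of a convex vertex. A quasigeodesic as in Theorem~\ref{thm:existence} can be computed on a real RAM in time
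\[\min\left\{(M/h)^{O(1)}\,\kappa^{-4},\ (M/h)^{O(n)}\right\}.\]
\end{theorem}

Note that $n\le M/h$. To our knowledge, the first bound is the first pseudo-polynomial one for a simple closed quasigeodesic on a convex polyhedron, and for a closed quasigeodesic of any kind on a general polyhedral sphere. The second bound does not involve $\kappa$. It is never worse than $n^{O(dM/h)}$, and it is polynomial in $M/h$ for fixed $n$. We do not obtain a running time polynomial in $n$ alone, so the question of O'Rourke and Wyman remains open.

\section{Preliminaries}\label{S:prelim}

A \emph{polyhedral sphere} $S$ is a sphere obtained by gluing finitely many Euclidean triangles along edges of equal lengths. As in~\cite{cdm}, we assume that the triangles form a simplicial complex, which two barycentric subdivisions ensure. We write $n\geq 4$ for the number of vertices, $M$ for the sum of the edge lengths (the \emph{edge-sum}), $h$ for the smallest altitude of a triangle, and $N=M/h\geq n$. The open ball of radius $h$ around a vertex is a Euclidean cone. We write $\theta_v$ for the total angle at a vertex $v$, so that its curvature is $2\pi-\theta_v$. The set of convex vertices is $V$, and $\theta_v\le 2\pi-\kappa$ for $v\in V$. Since the curvatures sum to $4\pi$, we have $|V|\geq 3$. The length of a curve $\gamma$ is $|\gamma|$.

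\begin{definition}[\cite{cdm}]
A closed curve is a \emph{quasigeodesic} if it is straight outside the vertices, has both of its angles at most $\pi$ whenever it visits a convex vertex, and has both of its angles at least $\pi$ whenever it visits any other vertex. It is \emph{weakly simple} if it is a uniform limit of simple closed curves.
\end{definition}

Bounds similar to the next one appear in~\cite{cdm,dhk}.

\begin{lemma}\label{lem:cross}
A curve of length $O(M)$ that is straight outside the vertices consists of $O(N^2)$ segments, each contained in a triangle.
\end{lemma}

\begin{proof}
The vertices cut the curve into $O(N)$ straight pieces. A straight piece cuts off one corner of each triangle that it traverses. Every corner has angle at least $1/N$, so at most $\pi N$ consecutive corners belong to the same vertex. When the vertex changes, the piece crosses three successive edges $ab$, $bc$, $cd$. If it crosses $bc$ at $(1-t)b+tc$, this point is at distance at least $th$ from the line $ab$ and at least $(1-t)h$ from the line $cd$. So each change takes length at least $h$, and there are $O(N)$ changes in total.
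\end{proof}

\subparagraph*{The cover.} Lift the triangulation to the universal cover of $S\setminus V$ and add the missing vertices, which we call \emph{cusps}. This gives a simply connected Euclidean complex $X$ with finitely many shapes of triangles. The deck group is free, and it acts on $X$ by isometries, freely outside the cusps. The link of a cusp is a line, and the link of any other vertex is a circle of length at least $2\pi$. When a polygonal path goes through a cusp, we say that it \emph{sweeps} the interval of the link between its two directions, or the angle equal to the length of this interval.

By the link condition, $X$ is a complete CAT(0) space. We use the following standard consequences~\cite[Chapters II.1, II.2, II.5 and II.6]{bh}.
\begin{itemize}
\item[(C1)] Two points $x,y$ are joined by a unique geodesic $[x,y]$. A polygonal path is a geodesic if and only if, at each of its points, its two directions are at distance at least $\pi$ in the link. The distance to a geodesic segment is a convex function.
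\item[(C2)] The angles of a geodesic triangle sum to at most $\pi$. An angle smaller than $\pi$ equals the corresponding distance in the link.
\item[(C3)] Constant-speed paths whose endpoints tend to $x$ and $y$, and whose lengths tend to $d(x,y)$, converge uniformly to $[x,y]$.
\item[(C4)] If an isometry $g$ fixes no point, the points $z$ minimizing $d(z,gz)$ are those lying on an \emph{axis} of $g$, i.e., a geodesic line along which $g$ translates. Two axes of $g$ bound a flat strip.
\end{itemize}

\subparagraph*{Cycles and loops.} We consider oriented simple closed curves on $S$ up to isotopies that fix $V$. Such a class is a \emph{cycle} if it avoids $V$, and a \emph{loop} if it contains exactly one point of $V$, its \emph{base}. A loop $e$ can be pushed off its base to the left or to the right, which gives two cycles $e^\sL$ and $e^\sR$, its \emph{push-offs}. The side opposite to $a\in\{\sL,\sR\}$ is written $\bar a$. A cycle is \emph{trivial} if one of its two sides contains at most one point of $V$. A loop is \emph{trivial} if one of its two open sides contains none.

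A lift of a cycle is advanced by one period by a deck transformation $g$, and a \emph{representative} of the cycle is the projection of any path of $X$ from a point $z$ to $gz$. A loop lifts to an arc between two cusps, and a \emph{representative} of the loop is the projection of any path between these cusps. Representatives need not be simple and may meet $V$; we always consider them together with their lifts. The \emph{length} $\ell$ of a cycle or loop is the infimum of the lengths of its representatives, and a representative attaining it is \emph{taut}. Trivial cycles have length zero.

We use some classical facts on simple curves~\cite{epstein,farb}. Non-contractible cycles, and non-trivial loops, are determined by their homotopy classes. The two cusps of a non-trivial loop are distinct. The deck transformation of a non-trivial cycle fixes no cusp and is not a proper power.

Running times refer to the real RAM with arithmetic operations, comparisons and square roots. This is the model in which the two earlier algorithms are compared in~\cite{dhk}. We make no claim about bit complexity.

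\section{Taut curves and slides}\label{S:taut}

We first cut $X$ into pieces that confine its geodesics. Fix $r\in V$, and choose shortest paths $\sigma_u$ in $S$ from $r$ to the other vertices $u\in V$, so that their union is a tree $T$. A shortest path has no convex vertex in its interior, so the lifts of the $\sigma_u$ are geodesics of $X$. Move the paths $\sigma_u$ by less than $\delta$ to obtain arcs that meet only at $r$. These arcs cut $S$ into a disk. We call the lifts of the arcs \emph{walls}, and the lifts of the closed disk \emph{rooms}. Each wall separates $X$, and the adjacency graph of the rooms is a tree $\mathcal T$ on which the deck group acts freely.

As $\delta\to0$, each room converges to a \emph{tile}. A tile consists of a lift of the disk obtained by cutting $S$ along $T$, together with the lifts of the $\sigma_u$ that correspond to the walls of the room. By Lemma~\ref{lem:cross}, if we refine the triangulation along $T$, each tile is a subcomplex with $N^{O(1)}$ cells. The same lemma gives:
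\begin{itemize}
\item[(W)] A path of length $O(M)$ that is straight outside the vertices, and sweeps at most $2\pi$ at each cusp, crosses $N^{O(1)}$ walls after a small perturbation.
\end{itemize}

\begin{lemma}\label{lem:tiles}
The union $U$ of the tiles of a subtree of $\mathcal T$ is convex.
\end{lemma}

\begin{proof}
Let $U_\delta$ be the union of the corresponding rooms. Consider a geodesic with both ends in $U_\delta$. Each of its excursions outside $U_\delta$ starts and ends on the same wall. This wall is within distance $\delta$ of a geodesic segment contained in $U$, so by (C1) the whole excursion is within distance $\delta$ of $U$. We conclude by letting $\delta\to0$, since $U$ is closed and geodesics depend continuously on their endpoints.
\end{proof}

By (C1), a non-trivial loop has a unique taut representative. The situation for cycles is as follows.

\begin{lemma}\label{lem:axis}
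Let $C$ be a non-trivial cycle with deck transformation $g$, and let $U$ be the union of the tiles along the line of $\mathcal T$ that $g$ translates. Then $U$ contains an axis of $g$. Any sequence of representatives with lengths tending to $\ell(C)$ has a subsequence whose lifts converge to an axis. If $C$ has two distinct taut representatives, it has one that meets no vertex.
\end{lemma}

\begin{proof}
The periodic lift of any representative crosses the walls dual to the line of $\mathcal T$, for every $\delta$, so it comes arbitrarily close to $U$. Since $U/\langle g\rangle$ is compact, after taking a subsequence we can choose points $z_k$ on the lifts that converge to some $z\in U$. Then $d(z,gz)=\ell(C)$. By (C4) and Lemma~\ref{lem:tiles}, $z$ lies on an axis contained in $U$, and the lifts converge to this axis by (C3). Finally, two distinct axes bound a flat strip, and a generic line of this strip is an axis that meets no vertex.
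\end{proof}

\begin{lemma}\label{lem:approx}
Let $\gamma$ be the taut representative of a non-trivial loop, or the only taut representative of a non-trivial cycle. Then the class contains simple curves whose lifts converge uniformly to the lift of $\gamma$. In particular, $\gamma$ is weakly simple. A taut representative of a non-trivial cycle that meets no vertex is also weakly simple.
\end{lemma}

\begin{proof}
We use a theorem of Hass and Scott~\cite[Theorems 2.1 and 2.7]{hs85}: on an orientable surface, a non-simple closed curve in general position that is homotopic to a simple one has an embedded monogon or bigon, and the same holds for an arc and homotopies relative to its endpoints.

Remove tiny disks around $V$. Perturb $\gamma$ into a curve in general position on the remaining surface, of length at most $|\gamma|+\varepsilon$ and within distance $\varepsilon$ of $\gamma$. For a loop this curve is an arc. By turning its ends around the base, at negligible cost, we make it homotopic to a simple arc relative to its endpoints. If it has a monogon, delete it. If it has a bigon, exchange the two sides and separate the strands at the two corners. Both operations preserve the homotopy class and reduce the number of crossings, and they increase the length and move the image arbitrarily little. We end with a simple curve in the class, of length at most $|\gamma|+2\varepsilon$, contained in the $2\varepsilon$-neighborhood of $\gamma$.

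As $\varepsilon\to0$, by (C3) or Lemma~\ref{lem:axis}, a subsequence converges to a taut representative whose image is contained in that of $\gamma$. If the taut representative is unique, the limit is $\gamma$. If $\gamma$ meets no vertex, the limit is a straight closed curve of length $|\gamma|$ running along $\gamma$, so it is $\gamma$ up to parameterization.
\end{proof}

We call these simple curves \emph{approximations} of $\gamma$. We say that a non-trivial cycle is \emph{terminal} if it has a taut representative avoiding $V$. By Lemmas~\ref{lem:axis} and~\ref{lem:approx}, this representative can be chosen weakly simple, and by (C1) it is a closed quasigeodesic. A non-trivial cycle that is not terminal has a unique taut representative, which meets $V$.

\subparagraph*{Angles and contacts.} Let $e$ be a non-trivial loop based at $v$. Let $\gamma$ be its taut representative, lifted to a geodesic starting at a cusp $x$. For a side $a$, let $g_a$ be the deck transformation of $e^a$ obtained by pushing this lift, so that the geodesic is $[x,g_ax]$. The broken line through the points $g_a^ix$, $i\in\mathbb Z$, represents $e^a$. We write $\theta^a(e)$ for the angle that it sweeps at $x$. An approximation of $\gamma$ crosses the disk of radius $h/2$ around $v$ along an arc through $v$. This arc cuts the boundary circle into two parts, whose angles tend to $\theta^\sL(e)$ and $\theta^\sR(e)$. These are therefore the two angles of $\gamma$ at $v$, and
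\begin{equation}\label{eq:sum}
\theta^\sL(e)+\theta^\sR(e)=\theta_v\le 2\pi-\kappa .
\end{equation}

A \emph{contact} of a taut representative is a passage through a point of $V$, other than the passage of a loop through its base at its two ends. A loop may have contacts at its own base.

\begin{lemma}\label{lem:inner}
Let $\gamma$ be the taut representative of a non-trivial loop or of a non-trivial, non-terminal cycle, and let $c$ be a close enough approximation. Suppose that $\gamma$ has a contact at $u$, and let $B$ be the disk of radius $h/2$ around $u$, so that each contact at $u$ is followed by an arc of $c\cap B$.
\begin{enumerate}
\item Each contact at $u$ sweeps an angle in $[\pi,\theta_u]$. If $u$ is the base of the loop, then one of the two angles of the loop is at least $\pi$.
\item If $u$ is not a base, exactly one of these arcs can be joined to $u$ inside $B$ without crossing $c$. The corresponding contact, which we call \emph{innermost}, does not depend on $c$.
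\end{enumerate}
\end{lemma}

\begin{proof}
A contact sweeps an angle $\omega\ge\pi$ by (C1). Its arc cuts off from $B$ a region that does not contain $u$. The arc is homotopic to the part of $\partial B$ bounding this region, so the angle of this part tends to $\omega$ as $c$ tends to $\gamma$. Hence $\omega\le\theta_u$. If $u$ is the base, the region lies on one side $a$ of the arc of $c$ through $u$, so $\omega\le\theta^a$. This proves the first item.

If $u$ is not a base, any two of the regions are disjoint or nested, because $c$ is simple. They cannot be disjoint, since $\theta_u<2\pi$. So the arc of the largest region separates the other arcs from $u$. The point of $c$ closest to $u$ lies on the arc of some contact, hence on this one, and it is joined to $u$ by a radial segment.

To see that the nesting does not depend on $c$, lift two contacts to the same cusp so that their swept intervals overlap. They lie on two distinct lifts of $\gamma$. Of the two corresponding lifts of $c$, the one with the larger region separates the other from the cusp. This relation is preserved by isotopies fixing $V$, and any two approximations are isotopic.
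\end{proof}

We can thus drag the innermost contact onto $u$, and then across $u$, while keeping the curve simple. The class obtained by crossing $u$ is still represented by $\gamma$, except that this passage now goes around the other side of $u$. It then sweeps the angle $\theta_u-\omega\le\pi-\kappa$. The next lemma quantifies the resulting gain. We set
\[\Delta=h\,\bigl(1-\cos(\kappa/4)\bigr)\ \geq\ h\kappa^2/40 .\]

\begin{lemma}\label{lem:gain}
Suppose that a cycle or loop has a representative $\gamma$ that is straight outside the vertices and sweeps an angle $\theta\le\pi-\kappa/2$ at some cusp. Then its length is at most $|\gamma|-\Delta$.
\end{lemma}

\begin{proof}
Join the two points of $\gamma$ at distance $h/2$ before and after the cusp by a chord of the swept sector. This saves $h(1-\sin(\theta/2))\geq\Delta$.
\end{proof}

\subparagraph*{The slide.} Fix an order on $V$. Let $C$ be a non-trivial, non-terminal cycle, and let $u$ be the first vertex in this order at which its taut representative has a contact. We define $\Phi(C)$ as the cycle obtained by dragging the innermost contact across $u$. By Lemma~\ref{lem:gain},
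\begin{equation}\label{eq:slide}
\ell(\Phi(C))\le\ell(C)-\Delta .
\end{equation}

\section{Existence of a closed quasigeodesic with at most one convex vertex}\label{S:existence}

A terminal cycle of length at most $M$ provides a curve as required by the first assertion of Theorem~\ref{thm:existence}. Until the proof of that theorem, we assume that there is no such cycle.

We color the cycles of length at most $M$. A trivial cycle is \emph{black} if its left side contains at most one point of $V$, and \emph{white} if its right side does. These cases are exclusive because $|V|\geq3$. A non-trivial cycle $C$ receives the color of $\Phi(C)$. By~\eqref{eq:slide}, this recursion stops after at most $M/\Delta$ slides. A loop of length at most $M$ is \emph{bichromatic} if its two push-offs have different colors. A trivial loop is never bichromatic, since its two push-offs have at most one point of $V$ on the same side.

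\begin{lemma}\label{lem:start}
There exists a bichromatic loop.
\end{lemma}

\begin{proof}
A maximal planar graph with at least four vertices has two edge-disjoint spanning trees~\cite{kundu}, so a minimum spanning tree $F$ of the edges of $S$ has length at most $M/2$. Order the vertices as $p_1,\dots,p_n$ so that each prefix spans a subtree of $F$. Let $C_i$ be the boundary of a thin neighborhood of the $i$-th subtree, oriented with this subtree on its left. These cycles have length at most $M$. The cycle $C_1$ is black and $C_n$ is white, so some $C_i$ and $C_{i+1}$ have different colors. Then $p_{i+1}\in V$, as otherwise they would be the same cycle. They are the push-offs of the loop that goes around the $(i+1)$-st subtree and passes through its leaf $p_{i+1}$. This loop has length at most $M$.
\end{proof}

The following proposition is the core of the proof.

\begin{proposition}\label{prop:step}
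Let $e$ be a bichromatic loop with taut representative $\gamma$. Either $\gamma$ has no contact and both angles of $e$ are at most $\pi$, or there is a bichromatic loop $f$ of one of the following two kinds.
\begin{itemize}
\item \emph{Fast step:} $\ell(f)\le\ell(e)-\Delta$.
\item \emph{Slow step:} for some side $a$ we have $\pi-\kappa/2<\theta^a(e)<\pi$, and $f$ is obtained by pushing $e$ off its base to the side $a$ and taking a contact of $\gamma$ as the new base. In this case $\ell(f)<\ell(e)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v$ be the base of $e$, let $c$ be a close approximation of $\gamma$, and assume that the first alternative fails. We begin by choosing a vertex $u\neq v$ at which $\gamma$ has a contact.

\emph{Case 1: $\theta^a(e)\ge\pi$ for some side $a$.} Let $C=e^a$. By (C1), the broken line representing $C$ is a geodesic, hence an axis. So $\ell(C)=|\gamma|>0$, the cycle $C$ is non-trivial, and $\gamma$ is its unique taut representative. Let $u$ be the vertex crossed by the slide $\Phi(C)$. Pushing $c$ slightly off $v$ to the side $a$ gives an approximation for $C$, in which the former base passage can be joined to $v$ without crossing the curve. This passage is thus the innermost contact of $C$ at $v$. If $u=v$, we get $\Phi(C)=e^{\bar a}$, so $e^a$ and $e^{\bar a}$ have the same color, a contradiction. Hence $u\ne v$. The same approximation shows that $e$ and $C$ have the same innermost contact at $u$.

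\emph{Case 2: both angles of $e$ are smaller than $\pi$.} Then $\gamma$ has a contact, and we let $u$ be its vertex. By Lemma~\ref{lem:inner}, $u\neq v$.

In both cases, drag $c$ onto $u$ at the innermost contact. This gives a simple closed curve through $v$ and $u$. For $s,t\in\{\sL,\sR,\bullet\}$, let $c[s,t]$ be the class obtained by pushing this curve off $v$ to the side $s$ and off $u$ to the side $t$, where $\bullet$ means that we do not push. Let $b$ be the side for which $c[\bullet,b]=e$. We obtain a square
\[
\begin{array}{ccc}
c[\sL,b] & c[\bullet,b] & c[\sR,b]\\[2pt]
c[\sL,\bullet] & & c[\sR,\bullet]\\[2pt]
c[\sL,\bar b] & c[\bullet,\bar b] & c[\sR,\bar b]
\end{array}
\]
whose corners are cycles, and in which each of the four loops sits between its two push-offs. All eight classes are represented by $\gamma$, so they have length at most $M$. At $v$, this representative sweeps $\theta^s(e)$ when the first entry is a side $s$. At $u$, it sweeps at most $\pi-\kappa$ when the second entry is $\bar b$. Going around the square, the color changes an even number of times. Since $e$ is bichromatic, so is one of the other three loops, and we call it $f$.

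If $f=c[\bullet,\bar b]$, the step is fast by Lemma~\ref{lem:gain}. Suppose now that $f=c[s,\bullet]$ for a side $s$.

In Case 1, the push-offs of $c[a,\bullet]$ are $C$ and $\Phi(C)$, which have the same color. So $s=\bar a$. By~\eqref{eq:sum} we have $\theta^{\bar a}(e)\le\pi-\kappa$, and the step is fast by Lemma~\ref{lem:gain}.

In Case 2, the step is fast if $\theta^s(e)\le\pi-\kappa/2$, and slow otherwise. In the latter case, $\gamma$ represents $f$ and sweeps an angle smaller than $\pi$ at $v$, so it is not taut for $f$, and $\ell(f)<\ell(e)$.
\end{proof}

A slow step may gain arbitrarily little length, so we bound the number of slow steps combinatorially.

\begin{lemma}\label{lem:slow}
A sequence of consecutive slow steps has at most $N^{O(1)}$ terms.
\end{lemma}

\begin{proof}
Consider a slow step from $e$ to $f=c[a,\bullet]$, with the notation of the previous proof. Let $g=g_a$, so that $\gamma$ lifts to $[x,gx]$, and let $y\in[x,gx]$ be the cusp of the contact that becomes the new base. The taut representative of $f$ lifts to $[y,gy]$. Moreover $f^b=c[a,b]=e^a$, with the same deck transformation $g$. We claim that
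\begin{equation}\label{eq:angle}
\theta^b(f)\geq\theta^a(e).
\end{equation}

The triangle with vertices $y$, $gx$ and $gy$ has angle $\theta^a(e)$ at $gx$. By (C2), its angles $\beta$ at $y$ and $\beta'$ at $gy$ satisfy $\beta+\beta'\le\pi-\theta^a(e)<\pi$. Now look at the link of $y$. The directions towards $x$ and $gx$ are at distance at least $\pi$. The direction towards $gy$ is at distance $\beta$ from the direction towards $gx$. Applying $g^{-1}$ to the angle at $gy$, we see that the direction towards $g^{-1}y$ is at distance $\beta'$ from the direction towards $x$. By definition, $\theta^b(f)$ is the distance between the directions towards $g^{-1}y$ and $gy$. It is therefore at least $\pi-\beta-\beta'$, which proves~\eqref{eq:angle}.

Thus $\theta^b(f)>\pi-\kappa/2$, and $\theta^{\bar b}(f)<\pi-\kappa/2$ by~\eqref{eq:sum}. If the next step is also slow, it must push $f$ to the side $b$, so it uses the same $g$. By induction, a sequence of slow steps gives cusps $x_0,x_1,x_2,\dots$ with $x_{i+1}\in[x_i,gx_i]$. The lengths $d(x_i,gx_i)$ strictly decrease, so these cusps lie in distinct orbits of $\langle g\rangle$.

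Let $U$ be the union of the tiles of the rooms met by a small $g$-invariant perturbation of the broken line through the points $g^ix_0$. By (W) and Lemma~\ref{lem:inner}, $U$ consists of $N^{O(1)}$ orbits of tiles, so it contains $N^{O(1)}$ orbits of cusps. It is $g$-invariant, it contains $x_0$, and it is convex by Lemma~\ref{lem:tiles}. Hence it contains every $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If there is a terminal cycle of length at most $M$, let $\gamma$ be a weakly simple taut representative of it that avoids $V$. Otherwise, start from the loop of Lemma~\ref{lem:start} and apply Proposition~\ref{prop:step} as long as possible. There are at most $M/\Delta$ fast steps, so by Lemma~\ref{lem:slow} the process stops. It ends with a loop whose taut representative $\gamma$ has no contact and has both angles at most $\pi$ at its base. By (C1), $\gamma$ is a quasigeodesic, and by Lemma~\ref{lem:approx} it is weakly simple. This proves the first assertion.

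Assume now that no vertex has negative curvature. Then $\gamma$ is straight except possibly at its base, which it visits only once. Parameterize it by arc length on $[0,|\gamma|]$, starting at the base if there is one, and suppose that $\gamma(s)=\gamma(t)$ with $s<t$ and $t-s<|\gamma|$. The two strands do not cross transversally, because $\gamma$ is a limit of simple curves. So their directions are opposite or equal.

If they are opposite, then $\gamma(s+\tau)=\gamma(t-\tau)$ for $0\le\tau\le t-s$. So $\gamma$ turns back at time $(s+t)/2$, where it should be straight. If they are equal, the two strands coincide from then on. For a loop, the first strand reaches the base at the same moment as the second, which gives a contact. For a cycle, $\gamma$ covers a closed curve several times, so its deck transformation is a proper power. Each case is impossible, and $\gamma$ is simple.
\end{proof}

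\section{An algorithm to compute a weakly simple closed quasigeodesic}\label{S:algorithm}

The algorithm follows the proof above, so it remains to implement its elementary operations. We write deck transformations as words recording wall crossings. A cell of $X$ is named by a cell of $S$ and a word, and two names are compared by reducing words. A cycle is stored as its word and the set of convex vertices on its left. A loop is stored as a cusp $x$ and its two push-offs, with the words $g_\sL$ and $g_\sR$. Every class that we create is read along a curve to which (W) applies, so all words have length $N^{O(1)}$.

\begin{lemma}\label{lem:compute}
The tiles can be computed in time $N^{O(1)}$. For a non-trivial loop or cycle of length at most $M$, the following can then be done in time $N^{O(1)}$:
\begin{enumerate}
\item compute a taut representative;
\item for a cycle, decide whether it is terminal and, if so, output a weakly simple taut representative avoiding $V$;
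\item for a loop or a non-terminal cycle, find the innermost contact at a given vertex other than the base.
\end{enumerate}
\end{lemma}

\begin{proof}
L\"offler, Ophelders, Silveira and Staals~\cite{portalgons} compute the shortest paths from a point of a triangulated polyhedral surface in time polynomial in $n$ and $k$, provided that every shortest path visits each triangle at most $k$ times. By Lemma~\ref{lem:cross} we can take $k=O(N^2)$. This yields the tree $T$ and the tiles. In the rest of this proof, vertices and edges are those of the refined triangulation.

Let $U$ be the union of the tiles of a subtree with $N^{O(1)}$ nodes. We first compute geodesics between vertices of $U$, by propagating wedges of rays as in~\cite{mmp}. From a vertex $z$, follow all straight rays until they hit a vertex or leave $U$. We group the rays that have crossed the same edges into a wedge, which is split when it hits a vertex. Straight rays are geodesics of $X$, so by (C1) each vertex is hit by at most one ray from $z$, and each ray crosses each edge at most once. Hence there are $N^{O(1)}$ wedges, each followed for $N^{O(1)}$ steps. This lists the straight segments of $U$ between vertices, including the edges. By Lemma~\ref{lem:tiles}, the geodesic between two vertices of $U$ is a concatenation of such segments, and Dijkstra's algorithm finds it. This gives the taut representative of a loop.

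For a cycle with deck transformation $g$, the union of tiles in Lemma~\ref{lem:axis} contains an axis. If this axis meets no vertex, we can translate it within the triangles that it crosses until it meets one. So we find an axis by minimizing $d(z,gz)$ over the vertices $z$ of one period of this union. We then test whether there is a side of the axis on which its angle is exactly $\pi$ at every vertex; at a cusp, this must be the swept side. If so, a small parallel translation gives an axis that meets no vertex, and we output its projection. If not, the axis is unique by (C4), and the cycle is terminal exactly when this axis has no cusp. In both cases the output is weakly simple by Lemma~\ref{lem:approx}.

Finally, to compare two contacts at a vertex, lift them to the same cusp so that their swept intervals overlap. By the proof of Lemma~\ref{lem:inner}, these intervals are nested. If they differ, the larger one belongs to the contact closer to the vertex. If they are equal, we follow the two lifts, in both directions, until they part or until one ends and the other continues. The lifts of an approximation do not cross, so the order of the two lifts at that place tells which one is on the side of the cusp. For a loop, such a place exists because distinct lifts are distinct segments. For a cycle, it is found within one period. Indeed, a longer overlap would force the two deck transformations, or one and the inverse of the other, to agree on a segment. They would then be equal, and so would the two lifts.
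\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We color the cycles $C_1,\dots,C_n$ of Lemma~\ref{lem:start} by iterating $\Phi$, and select a bichromatic loop. We then apply Proposition~\ref{prop:step} until its first alternative holds, and output the taut representative of the last loop. If we meet a terminal cycle while computing a color, we stop and output the curve given by Lemma~\ref{lem:compute}. The arguments of Section~\ref{S:existence} need the absence of terminal cycles only among the cycles met in this way, so the output is as in Theorem~\ref{thm:existence}.

By Lemma~\ref{lem:compute}, a slide takes time $N^{O(1)}$, and a step takes time $N^{O(1)}$ plus the computation of $O(1)$ colors. A color requires at most $M/\Delta=O(N\kappa^{-2})$ slides. There are $O(N\kappa^{-2})$ fast steps, hence $N^{O(1)}\kappa^{-2}$ steps in total by Lemma~\ref{lem:slow}. The running time is thus $N^{O(1)}\kappa^{-4}$.

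For the second bound, we count classes. There are $O(n)$ trivial cycles. Let $C$ be a non-trivial, non-terminal cycle of length at most $M$. By Lemmas~\ref{lem:cross} and~\ref{lem:inner}, its taut representative can be perturbed to cross the edges of $S$ only $N^{O(1)}$ times. The uncrossing operations in the proof of Lemma~\ref{lem:approx} do not increase this number, so $C$ contains a simple curve with $N^{O(1)}$ crossings. By an isotopy that removes crossings and meets no vertex, we make this curve \emph{normal}, meaning that each of its arcs in a triangle joins two different sides. A normal curve is determined by its orientation and by its numbers of crossings with the $3n-6$ edges. So there are $N^{O(n)}$ such cycles.

A non-trivial loop is determined by its two push-offs: they bound an annulus with a single puncture, and the loop is the only class based at this puncture that separates the two boundary components. So there are also $N^{O(n)}$ bichromatic loops. Slides and steps strictly decrease the length, so no class is repeated during the computation of a color, and no loop is repeated during the search. The running time is therefore $N^{O(n)}$.
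\end{proof}

We conclude with the case of a three-dimensional convex polytope whose vertices have integer coordinates bounded by $K$. Triangulating its faces by diagonals gives $h=\Omega(1/K)$ and $M=O(nK)$. The curvature of a vertex is the solid angle of its normal cone, which contains three independent integer vectors of norm $O(K^2)$. Three unit vectors span a solid angle of at least half the absolute value of their determinant, so $\kappa=\Omega(K^{-6})$. On such a polytope, our algorithm thus finds a simple closed quasigeodesic through at most one vertex in $(nK)^{O(1)}$ operations, whereas the bound of~\cite{cdm} is exponential in both $n$ and $K$.

\end{document}
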